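\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Higher order derivatives of self-intersection local time for fractional Brownian motion: the sharp threshold and all limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the limiting behaviour of the mollified $k$-th order derivative of self-intersection local time of $d$-dimensional fractional Brownian motion, for every $d$, $k$ and Hurst parameter $H$. After centering, it converges in every $L^p$ if $H<\min\{\frac2{2|k|+d},\frac3{2(|k|+d)}\}$, and it is not tight otherwise. For every remaining $H$, critical values included, we find the normalization and the limit law. This solves a problem of Yu. It also decides three conjectures of Gu, Jiang and Yu, which hold when $d>2|k|$ and fail when $d<2|k|$.
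\end{abstract}

\section{Introduction}

Let $B$ be a fractional Brownian motion (fBm) in $\R^d$ with Hurst parameter $H\in(0,1)$. Its coordinates are independent centered Gaussian processes with covariance $\frac12(|t|^{2H}+|s|^{2H}-|t-s|^{2H})$. Fix $t>0$, put $D=\{(r,s):0<r<s<t\}$, and let $f_\e(x)=(2\pi\e)^{-d/2}e^{-|x|^2/(2\e)}$. When $Hd<1$, the self-intersection local time
$$\alpha_t=\lim_{\e\to0}\int_Df_\e(B_s-B_r)\,drds$$
exists in $L^2$ \cite{HN} and has a finite exponential moment \cite{HNS}. Its first spatial derivative was studied by Rosen \cite{Rosen} for Brownian motion and by Jung and Markowsky \cite{JM} for fBm. For a multi-index $k=(k_1,\dots,k_d)$, Yu \cite{Yu} introduced
$$\widehat\alpha^{(k)}_{t,\e}=(-1)^{|k|}\int_Df_\e^{(k)}(B_s-B_r)\,drds .$$
Let $\#$ be the number of odd entries of $k$. Yu proved convergence in $L^2$ for $H<\min\{\frac2{2|k|+d},\frac1{|k|+d-\#},\frac1d\}$, and in every $L^p$ for $H(|k|+d)<1$. The limit theorems for general $k$ were left open.

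Throughout, we write
$$Y_\e=\widehat\alpha^{(k)}_{t,\e}-\E\widehat\alpha^{(k)}_{t,\e},\qquad N=|k|+d,\qquad \nu=|k|+\frac d2,\qquad H_c=\min\Big\{\frac1\nu,\frac3{2N}\Big\}.$$

\begin{theorem}\label{th1}
\emph{(i)} If $H<H_c$, then $Y_\e$ converges as $\e\to0$ in $L^p$ for every $p<\infty$.

\emph{(ii)} If $H\ge H_c$, there are no sequences $\e_n\to0$ and $x_n\in\R$ for which $\widehat\alpha^{(k)}_{t,\e_n}-x_n$ is tight.
\end{theorem}

The mean of $\widehat\alpha^{(k)}_{t,\e}$ vanishes if $\#\ge1$. If $\#=0$, it is a nonzero multiple of $\int_0^t(t-u)(\e+u^{2H})^{-N/2}du$. Hence the uncentered derivative exists, in law or equivalently in every $L^p$, exactly for $H<H_c$ in the first case and exactly for $H<1/N$ in the second.

To describe what happens for $H\ge H_c$, set
$$m=\begin{cases}\#,&\#\ge1,\\2,&\#=0,\end{cases}\qquad\qquad H_*=\begin{cases}\frac{2m}{2m+1},&d=1,\\[2pt]1-\frac1{2m},&d\ge2.\end{cases}$$
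Let $\zeta$ be a standard normal variable independent of $B$. Stable convergence means convergence in law jointly with $B$. With $\kappa=\int_\R e^{-|x|^{2H}/2}dx$, put
$$V_\e=\frac{\kappa^2}{(2\pi)^d}\int_{|\xi|>1}\xi^{2k}|\xi|^{-2/H}e^{-\e|\xi|^2}d\xi .$$
This is asymptotic to a positive multiple of $\e^{1/H-\nu}$ if $H\nu>1$, and of $\log(1/\e)$ if $H\nu=1$.

\begin{theorem}\label{th2}
If $H_c\le H<\min\{\frac1d,H_*\}$, then $V_\e^{-1/2}Y_\e\to\sqrt{\alpha_t}\,\zeta$ stably.
\end{theorem}

\begin{theorem}\label{th3}
Suppose that $\max\{H_c,\frac1d\}\le H\le H_*$. Let $J$ count how many of the three conditions
$$Hd=1,\qquad HN=\tfrac32,\qquad (H=H_*\text{ and }m\ge2)$$
hold, except that $J=3$ when $d=2$, $k=0$ and $H=\frac34$. Then there is $\sigma=\sigma(H,d,k)\in(0,\infty)$ such that
$$\e^{\frac N2-\frac3{4H}}\big(\log 1/\e\big)^{-J/2}\,Y_\e\overset{law}{\longrightarrow}\mathcal N(0,\sigma^2t).$$
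\end{theorem}

For a multi-index $\bn$, let $b_\bn=(-1)^{|k|}f_1^{(k+\bn)}(0)/\bn!$. Colons denote Wick products. Put
$$U_\e=\int_0^1\frac{u^m\,du}{(\e+u^{2H})^{(N+m)/2}},\qquad \mathcal Z_t^u=u^{-m}\sum_{|\bn|=m}b_\bn\int_0^{t-u}:\!(B_{r+u}-B_r)^\bn\!:dr .$$
For $H>1-\frac1{2m}$ we will see that $\mathcal Z^u_t$ has a nonzero limit $\mathcal Z_t$ in $L^2$ as $u\to0$. This is a Hermite variable of order $m$. For $m=1$ it is a multiple of a coordinate of $B_t$, and for $\#=0$ it is a linear combination of $d$ independent Rosenblatt variables.

\begin{theorem}\label{th4}
\emph{(i)} If $H\ge H_c$ and $H>H_*$, or if $d=k=1$ and $H=\frac23$, then $Y_\e/U_\e\to\mathcal Z_t$ in $L^2$.

\emph{(ii)} If $d=1$, $k\ge2$ and $H=H_*$, then $\beta=\lim_{\e\to0}U_\e V_\e^{-1/2}\in(0,\infty)$, and $V_\e^{-1/2}Y_\e\to\beta\mathcal Z_t+\sqrt{\alpha_t}\,\zeta$ stably.
\end{theorem}

Theorems \ref{th2}--\ref{th4} cover every $H\ge H_c$. Like Theorem \ref{th1}, they concern a fixed time and the spatial origin. We do not discuss H\"older continuity or convergence of processes.

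Several special cases were known. The $L^2$ theory and limit theorems for $k=0$ are due to Hu and Nualart \cite{HN} and Jaramillo and Nualart \cite{JN19}. The limit theorems for $d=k=1$ are in \cite{JN17,Yu}. For $d=1$, Das and Markowsky \cite{DM} proved $L^2$ convergence of $Y_\e$ when $H<\frac2{2k+1}$. Brownian motion in dimension $d\ge2$ was studied in \cite{Mar,XY}. Das, Markowsky, Wu and Yu \cite{DMWY} obtained exponential integrability for $HN<1$ and limit theorems for $|k|=1$, $d=2,3$. They also proved $L^p$ existence of the analogous functional of two independent fBms when $H\nu<1$.

The closest work is that of Gu, Jiang and Yu \cite{GJY}. For $|k|=1$ they found the $L^2$ threshold in dimension $d\ge3$ and proved Gaussian limit theorems above it. For $d\ge3$ and general $|k|\ge1$ they conjectured that
\begin{enumerate}
\item[(1)] $Y_\e$ converges in $L^2$ if and only if $H<\frac3{2N}$;
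\item[(2)] $\e^{\frac N2-\frac3{4H}}Y_\e$ is asymptotically normal for $\frac3{2N}<H<\frac{5+(-1)^{|k|}}8$;
\item[(3)] $(\log1/\e)^{-1/2}Y_\e$ is asymptotically normal for $H=\frac3{2N}$.
\end{enumerate}
By our theorems, all three are true when $d>2|k|$. When $d=2|k|$, the first two are true, but (3) needs the factor $(\log1/\e)^{-1}$. When $d<2|k|$, all three are false. For example, if $d=3$ and $k=(2,0,0)$, the threshold is $\frac27$ rather than $\frac3{10}$, and the limit is mixed Gaussian for $\frac27\le H<\frac13$. We note also that the nondegenerate limit stated in the preprint \cite{YY}, for $|k|=1$ and $H=\frac1d\le\frac13$, is incompatible with both \cite{GJY} and Theorem \ref{th1}.

Our proofs cut $D$ into dyadic pieces, as in Le Gall's approach to Varadhan's renormalization \cite{LG}. Each piece is estimated in a negative Sobolev norm, and the pieces are summed with martingale projections in the manner of Hannan \cite{Han}. Limits of the type in Theorem \ref{th2} were found by Chen, Li, Marcus and Rosen \cite{CLMR} for the $L^2$ modulus of Brownian local time, and by Nualart and Xu \cite{NX} for two independent fBms. Like these authors, we use the method of moments and show that pairings dominate.

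Section 2 contains the basic estimates, and Section 3 has one subsection for each theorem. The letters $C$ and $c$ denote positive constants that do not depend on $\e$ and may vary.

\section{Preliminaries}

By self-similarity, $(\widehat\alpha^{(k)}_{t,\e},B)$ has the law of $(t^{2-HN}\widehat\alpha^{(k)}_{1,\e t^{-2H}},\,t^HB_{\cdot/t})$. It therefore suffices to treat $t=1$. We put
$$h=\e^{\frac1{2H}},\qquad g_\e=(-1)^{|k|}f^{(k)}_\e,\qquad \hat g_\e(\xi)=(-i\xi)^ke^{-\e|\xi|^2/2},\qquad X_\e(A)=\int_Ag_\e(B_s-B_r)\,drds.$$
We use local nondeterminism in the form recalled in \cite[Section 2]{Yu}: for $t_0<\dots<t_n$ and $u_i\in\R^d$,
\begin{equation}\label{lnd}
\Var\Big(\sum_i\langle u_i,B_{t_{i+1}}-B_{t_i}\rangle\Big)\ge c(n,H)\sum_i|u_i|^2(t_{i+1}-t_i)^{2H}.
\end{equation}

Let $\Pi_q$ be the projection on the $q$-th Wiener chaos, and let $\Pi_{\ge q}=\sum_{j\ge q}\Pi_j$. Hypercontractivity gives $\|\Pi_qF\|_p\le(p-1)^{q/2}\|\Pi_qF\|_2$ for $p\ge2$, so these projections are bounded on $L^p$. With $\lambda=(s-r)^{2H}$,
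\begin{equation}\label{chaos}
g_\e(B_s-B_r)=\sum_\bn b_\bn(\e+\lambda)^{-(N+|\bn|)/2}:\!(B_s-B_r)^\bn\!:.
\end{equation}
Here $b_\bn\ne0$ exactly when all entries of $k+\bn$ are even. Thus $Y_\e=\Pi_{\ge m}X_\e(D)$, and
\begin{equation}\label{lowest}
\Pi_mY_\e=\int_0^1w(u)u^m\mathcal Z_1^u\,du,\qquad w(u)=(\e+u^{2H})^{-(N+m)/2}.
\end{equation}

Put $\chi=HN-1-m(1-H)$. Then $U_\e\sim Ch^{-\chi}$ if $\chi>0$, $U_\e\sim\log(1/h)$ if $\chi=0$, and $U_\e$ is bounded if $\chi<0$. We have $N(2m-1)\ge3m$ unless $d=1$ and $k\le1$. Using this, and checking the two exceptions directly, one obtains
\begin{equation}\label{arith}
H<H_c\ \Rightarrow\ \chi<0,\qquad\quad (H\ge H_c,\ H>H_*)\ \Rightarrow\ \chi>0\ \text{ and }\ m(1-H)<\min\{\tfrac12,\tfrac{Hd}2\}.
\end{equation}

The first lemma controls the part of $D$ away from the diagonal. Let $\omega(\xi)=(1+|\xi|)^{-1/H}$. For a real Schwartz function $g$, let $\mathcal K$ be the operator on $L^2(\R^d)$ with kernel $\omega(\xi)|\hat g(\xi-\xi')|\omega(\xi')$, and put $\Theta(g)=\|\omega\hat g\|_2+\|\mathcal K\|$.

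\begin{lemma}\label{cell}
Let $\delta>0$, $n\ge1$, and let $A\subset\{(r,s)\in[0,5]^2:s-r\ge\delta\}$ be measurable. With $\Xi=\sum_{j=1}^n\langle\xi_j,B_{s_j}-B_{r_j}\rangle$,
\begin{equation}\label{abs}
\int_{A^n}\int_{\R^{nd}}\prod_{j=1}^n|\hat g(\xi_j)|\,e^{-\frac12\Var\Xi}\,d\xi\,drds\le C\,\Theta(g)^n,
\end{equation}
where $C=C(n,\delta,H,d)$. Consequently $\|\int_Ag(B_s-B_r)drds\|_p\le C\Theta(g)$ for every $p<\infty$. If $Hd<2$, then $\Theta(g)\le C\|\omega\hat g\|_2$.
\end{lemma}

\begin{proof}
List the times $r_j,s_j$ as $t_1<\dots<t_{2n}$. Give $r_j$ the charge $\xi_j$ and $s_j$ the charge $-\xi_j$, and let $u_i$ be the total charge of $t_1,\dots,t_i$. Then $u_0=u_{2n}=0$ and $\Xi=\sum_i\langle u_i,B_{t_{i+1}}-B_{t_i}\rangle$. Call a gap $t_{i+1}-t_i$ \emph{long} if it is at least $\delta/(2n)$. The long gaps split the times into \emph{clusters} of diameter less than $\delta$. In particular, $r_j$ and $s_j$ lie in different clusters.

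Fix the ordering and the set of long gaps; there are finitely many choices. By \eqref{lnd}, the time integral of $e^{-\Var\Xi/2}$ is at most
$$C\prod_{\text{long gaps}}e^{-c|u_i|^2}\prod_{\text{other gaps}}\omega(u_i).$$
In a cluster with $z$ points, let $P_0=0,P_1,\dots,P_z$ be the partial sums of its own charges. Let $u$ be the coefficient of the long gap on its left, or $0$ for the first cluster. Its inner gaps have coefficients $u+P_j$, $1\le j<z$, and $u+P_z$ is the coefficient of the next long gap, or $0$ for the last cluster. Since $\omega(u+P)\le(1+|u|)^{1/H}\omega(P)$, the last display is at most
$$C\prod_{\text{clusters}}\Big(e^{-c|P_z|^2}\prod_{j=1}^{z-1}\omega(P_j)\Big).$$

Attach a factor $|\hat g(\xi_j)|^{1/2}$ to each of the two clusters that contain $r_j$ and $s_j$. We now have a product of functions in which every variable $\xi_j$ occurs in exactly two factors. By repeated use of the Cauchy--Schwarz inequality (a case of Finner's inequality \cite{Fin}), its integral is at most the product of the $L^2$ norms of the factors. The squared norm of the factor of a cluster is
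\begin{equation}\label{chain}
\int_{\R^{zd}}\prod_{j=1}^z|\hat g(P_j-P_{j-1})|\prod_{j=1}^{z-1}\omega(P_j)^2\,e^{-2c|P_z|^2}dP=\big\langle\omega|\hat g|,\mathcal K^{z-1}\psi\big\rangle\le C\Theta(g)^z,
\end{equation}
where $\psi=e^{-2c|\cdot|^2}/\omega\in L^2$. The cluster sizes add up to $2n$, so \eqref{abs} follows. Fourier inversion with $n$ even gives the moment bound.

If $Hd<2$, then $\omega\in L^2$ and $\omega^2*\omega^2\le C\|\omega\|_2^2\,\omega^2$. Hence
\begin{equation}\label{HS}
\|\mathcal K\|_{HS}^2=\int|\hat g|^2\,(\omega^2*\omega^2)\le C\|\omega\|_2^2\,\|\omega\hat g\|_2^2.\qedhere
\end{equation}
\end{proof}

Next we sum along the diagonal. Realize $B$ by the Mandelbrot--Van Ness formula
$$B_s-B_r=c_H\int_\R\big[(s-y)_+^{H-1/2}-(r-y)_+^{H-1/2}\big]dW_y,$$
and let $\F_v$ be generated by the increments of $W$ before time $v$. We call $\theta\in(0,\frac12]$ \emph{$q$-admissible} if $\theta<q(1-H)$ or $H=\frac12$.

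\begin{lemma}\label{sum}
\emph{(i)} If $F\in L^2$ is centered and depends only on the increments of $B$ in $[0,5]$, then $\|\E[F|\F_{-v}]\|_2\le Cv^{H-1}\|F\|_2$ for $v\ge1$.

\emph{(ii)} Let $p\ge2$, $q\ge1$, and let $\theta$ be $q$-admissible. For $0\le i<n$, suppose that $F_i=\Pi_{\ge q}F_i$ depends only on the increments in $[i,i+5]$, and that $\|F_i\|_p\le M$. Then $S=\sum_iF_i$ satisfies $\|S\|_p\le CMn^{1-\theta}$. If $\theta=\frac12$, then also $\|\E[S|\F_0]\|_2\le CMn^{\frac12-c_0}$ for some $c_0\in(0,\frac12)$. The constants do not depend on $n$, $M$ or the $F_i$.
\end{lemma}

\begin{proof}
Let $Z$ be the integral of a step function $\varphi$, supported in $[0,5]$, against one coordinate of $B$. Then $\E Z^2=C\int|\hat\varphi(\xi)|^2|\xi|^{1-2H}d\xi$. At $y\le-1$, the kernel of $Z$ with respect to $W$ is $c_H(H-\frac12)\int\varphi(x)(x-y)^{H-3/2}dx$. Multiply $(x-y)^{H-3/2}$ by a fixed smooth cutoff, equal to $1$ on $[0,5]$ and supported in $[-\frac12,6]$. The product has Fourier transform at most $C|y|^{H-3/2}(1+|\xi|)^{-2}$. By the Plancherel and Cauchy--Schwarz inequalities, the kernel is at most $C|y|^{H-3/2}\|Z\|_2$.

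Let $Q_v$ denote conditional expectation given $\F_{-v}$, restricted to the Gaussian space of the increments in $[0,5]$. We have shown that
$$\|Q_v\|\le Cv^{H-1},\qquad\|Q_v-Q_{v+1}\|\le Cv^{H-3/2}\qquad(v\ge1),$$
and $Q_v=0$ if $H=\frac12$. On the $j$-th chaos, conditional expectation acts as $Q_v^{\otimes j}$. This proves (i).

By telescoping, $\|Q_v^{\otimes j}-Q_{v+1}^{\otimes j}\|\le jC^jv^{-\frac12-j(1-H)}$. Multiply by $(p-1)^{j/2}$ and sum over $j\ge q$. The series converges for large $v$, and for bounded $v$ we use that conditional expectation contracts $L^p$. With $\mathcal P_v=\E[\cdot|\F_{v+1}]-\E[\cdot|\F_v]$, $v\in\mathbb Z$, this gives
$$\|\mathcal P_vF_i\|_p\le CM(1+|i-v|)^{-\frac12-\theta'}$$
for some $\theta'\in(\theta,1)$. Also $\mathcal P_vF_i=0$ for $v\ge i+5$. Hence $\|\mathcal P_vS\|_p\le CMn^{\frac12-\theta}$ for $-n\le v<n+5$, and $\|\mathcal P_vS\|_p\le CMn|v|^{-\frac12-\theta'}$ for $v<-n$. Burkholder's inequality $\|S\|_p^2\le C\sum_v\|\mathcal P_vS\|_p^2$ gives the first bound.

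If $\theta=\frac12$, we also have $\|\mathcal P_vS\|_2\le CM|v|^{\frac12-\theta'}$ for $v<0$. Therefore $\sum_{v<0}\|\mathcal P_vS\|_2^2\le CM^2n^{2-2\theta'}$, which is the second bound.
\end{proof}

The strips $S_\ell=\{(r,s)\in D:2\ell\le s-r<4\ell\}$, $\ell=\frac14,\frac18,\dots$, partition $D$. Sums over $\ell$ always run over these values. Define $\Psi(\eta)=\eta^{-HN}$ for $\eta>1$, and for $\eta\le1$ put
$$\Psi(\eta)=\begin{cases}1,&H\nu<1,\\ (\log 2/\eta)^{1/2},&H\nu=1,\ Hd<2,\\ \eta^{1-H\nu},&H\nu>1,\ Hd<2,\\ \eta^{\frac74-HN},&Hd\ge2.\end{cases}$$

\begin{lemma}\label{strip}
Let $p\ge2$, and let $\theta$ be $q$-admissible. If $A\subset S_\ell$ is measurable and its $r$-coordinates lie in an interval of length $\tau\ge\ell$, then
$$\|\Pi_{\ge q}X_\e(A)\|_p\le C\tau^{1-\theta}\ell^{1-HN+\theta}\,\Psi(h/\ell).$$
\end{lemma}

\begin{proof}
We claim that $\Theta(g_\e)\le C\Psi(h)$ for $h\le1$. In polar coordinates, $\|\omega\hat g_\e\|_2$ is $O(1)$, $O((\log2/h)^{1/2})$ or $O(h^{1-H\nu})$ according as $H\nu<1$, $H\nu=1$ or $H\nu>1$. This settles the case $Hd<2$. If $Hd\ge2$, these bounds are $O(h^{7/4-HN})$. Moreover, with $a=8Hd/7$, the H\"older and Young inequalities give $\|\mathcal K\|\le\|\omega\|_a^2\|\hat g_\e\|_{a/(a-2)}=Ch^{7/4-HN}$. The claim follows. For $h>1$ we use $\|g_\e\|_\infty=Ch^{-HN}$ instead.

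Now cut $A$ into $O(\tau/\ell)$ cells $A\cap\{i\ell\le r<(i+1)\ell\}$. By scaling and Lemma \ref{cell}, the integral over a cell has $L^p$ norm at most $C\ell^{2-HN}\Psi(h/\ell)$. It depends only on the increments in $[i\ell,(i+5)\ell]$. Apply Lemma \ref{sum}(ii) on the time scale $\ell$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{th1}}

Let $H<H_c$. Then $H\nu<1$, so $Hd<2$ and $\Psi\le1$. Since $HN<\frac32$ and $\chi<0$, there is an $m$-admissible $\theta>HN-1$. By Lemma \ref{strip},
$$\sum_\ell\sup_\e\|\Pi_{\ge m}X_\e(S_\ell)\|_p\le C\sum_\ell\ell^{1-HN+\theta}<\infty.$$
For fixed $\ell$, Lemma \ref{cell} gives $\|X_\e(S_\ell)-X_{\e'}(S_\ell)\|_p\le C_\ell\|\omega(\hat g_\e-\hat g_{\e'})\|_2$. This tends to $0$ as $\e,\e'\to0$, because $\omega\,\xi^k\in L^2$. Thus $Y_\e$ is Cauchy in $L^p$, which proves (i).

For $H\ge H_c$, Theorems \ref{th2}--\ref{th4} give deterministic $a_\e\to\infty$ such that $Y_\e/a_\e$ converges in law to a nonconstant variable. Their proofs do not use (ii). If $Y_{\e_n}$ were tight after a deterministic shift, this limit would be constant. Hence (ii) holds. \qed

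\subsection{Proof of Theorem \ref{th2}}

In this subsection $Hd<1$ and $H\nu\ge1$. Both conditions follow from the hypothesis of Theorem \ref{th2}. Write $V=V_\e$ and $g=g_\e$. Then $V\to\infty$ and $V\asymp\Psi(h)^2\asymp\|\omega\hat g\|_2^2$.

Let $A_\delta=D\cap\{s-r\ge\delta\}$. By Lemma \ref{cell}, $\alpha(A_\delta)=\lim_\e\int_{A_\delta}f_\e(B_s-B_r)drds$ exists in every $L^p$. Moreover $0\le\alpha(A_\delta)\le\alpha_1$ and $\E[\alpha_1-\alpha(A_\delta)]\le C\delta^{1-Hd}$.

\begin{lemma}\label{moments}
For fixed $A=A_\delta$, we have $V^{-1/2}X_\e(A)\to\sqrt{\alpha(A)}\,\zeta$ stably.
\end{lemma}

\begin{proof}
Let $Z$ be a linear combination of coordinates of $B$ at finitely many times. It is enough to show that, for every $n$,
\begin{equation}\label{mom}
V^{-n/2}\,\E[e^ZX_\e(A)^n]\longrightarrow\E[e^Z\alpha(A)^{n/2}]\,\E\zeta^n .
\end{equation}
Indeed, $\alpha_1$ has an exponential moment, so the limiting moments determine the law under the probability measure with density proportional to $e^Z$. The variables $e^Z$ span a dense subspace of $L^1(\sigma(B))$, and stable convergence follows.

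In the notation of Lemma \ref{cell},
$$\E[e^ZX_\e(A)^n]=(2\pi)^{-nd}\int_{A^n}\int_{\R^{nd}}\prod_j\hat g(\xi_j)\,\E e^{Z+i\Xi}\,d\xi\,drds,\qquad|\E e^{Z+i\Xi}|=Ce^{-\frac12\Var\Xi}.$$
By the \emph{mass} of a region we mean $V^{-n/2}$ times the integral in \eqref{abs} restricted to that region.

\textbf{Step 1: the times form couples.} Fix $R>0$. Call a partial sum $P_j$ of a cluster \emph{large} if $|P_j|>R$, and \emph{small} otherwise. We consider three events for a cluster, and insert their indicators in \eqref{chain}.
\begin{itemize}
\item Two consecutive sums are small. Then $\omega|\hat g|$, or one copy of $\mathcal K$, is replaced by a truncation of norm $O_R(1)=o(V^{1/2})$.
\item Two consecutive sums are large. Then one copy of $\mathcal K$ is replaced by an operator of norm at most $C\|\omega1_{\{|\xi|>R\}}\|_2V^{1/2}$, as in \eqref{HS}.
\item $P_z$ is large. Then $\psi$ is replaced by $\psi1_{\{|\xi|>R\}}$.
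\end{itemize}
The mass of each event tends to $0$ when $\e\to0$ and then $R\to\infty$. Outside these events, the sums in every cluster alternate small, large, \dots, small. All clusters then have even size, and $|u_{2i}|\le nR$ for all $i$. We call $\{t_{2i-1},t_{2i}\}$ the $i$-th \emph{couple}. It lies in a single cluster.

\textbf{Step 2: the indices form pairs.} The two charges of a couple have sum at most $2nR$ in norm, and $u_{2i-1}$ is within $nR$ of each of them, up to sign. By \eqref{lnd},
\begin{equation}\label{couples}
e^{-\frac12\Var\Xi}\le C_R\prod_{i=1}^n\exp\big(-c|\xi_{e(i)}|^2(t_{2i}-t_{2i-1})^{2H}\big),
\end{equation}
where $e(i)$ may be either of the two indices occurring in the $i$-th couple.

Form a multigraph whose vertices are the couples, with the $j$-th edge joining the couples of $r_j$ and $s_j$. It is $2$-regular and has no loops, so it is a union of cycles. Orienting the cycles, we may take $i\mapsto e(i)$ to be a bijection. The time integral of \eqref{couples} is then at most $C_R\prod_j\omega(\xi_j)$. Along a cycle, all frequencies agree up to sign and an error $O(R)$. By the arithmetic--geometric mean inequality, a cycle of length $z$ therefore contributes at most $C_R\|\omega\hat g\|_z^z$. Since
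$$\|\omega\hat g\|_\infty^2\le C(1+\e^{1/H-|k|})=o(V),$$
this is $o(V^{z/2})$ for $z\ge3$. So only cycles of length two matter. This proves \eqref{mom} for odd $n$.

Let $n$ be even. In a cycle with two edges $e,e'$, the left couple is $\{r_e,r_{e'}\}$ and the right couple is $\{s_e,s_{e'}\}$. For a pairing $\pi$ of $\{1,\dots,n\}$ and $M>0$, let $E_\pi(M)$ be the region in which every pair $e<e'$ of $\pi$ satisfies
$$|\xi_e|>1,\qquad|\xi_e+\xi_{e'}|\le M,\qquad|r_{e'}-r_e|\vee|s_{e'}-s_e|\le M|\xi_e|^{-1/H}.$$
Use \eqref{couples} with $\xi_e$ in both couples. It shows that, for fixed $R$, the remaining mass outside $\bigcup_\pi E_\pi(M)$ tends to $0$ when $\e\to0$ and then $M\to\infty$. Since $R$ is arbitrary, the same is true of the whole complement of $\bigcup_\pi E_\pi(M)$.

\textbf{Step 3: the contribution of a pairing.} On $E_\pi(M)$ we use, for each pair, the variables
$$\xi=\xi_e,\quad y=\xi_e+\xi_{e'},\quad(r,s)=(r_e,s_e),\quad x=|\xi|^{1/H}(r_{e'}-r_e),\quad x'=|\xi|^{1/H}(s_{e'}-s_e).$$
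The Jacobian is $|\xi|^{-2/H}$, and all variables except $\xi$ are bounded. We have $|\nabla\hat g(\xi)|\le C(1+|\xi|)^{|k|-1}e^{-\e|\xi|^2/4}$. Hence replacing $\hat g(\xi)\hat g(y-\xi)$ by $|\hat g(\xi)|^2$ changes the integral by $o(V^{n/2})$. The measure
$$\kappa^2(2\pi)^{-d}V^{-1}|\hat g(\xi)|^2|\xi|^{-2/H}1_{\{|\xi|>1\}}\,d\xi$$
is a probability measure, and it escapes to infinity as $\e\to0$.

A pair contributes to $\Xi$ the sum
$$\langle y,B_{s_{e'}}-B_{r_{e'}}\rangle+\langle\xi,B_{r_{e'}}-B_{r_e}\rangle-\langle\xi,B_{s_{e'}}-B_{s_e}\rangle .$$
The last two terms have variances $|x|^{2H}$ and $|x'|^{2H}$. An increment of length $v$ has covariance $O(v+v^{2H})$ with the value of $B$ at any bounded time. Increments of lengths $v,v'$ at a positive distance have covariance $O(vv')$. Here $v=O(|\xi|^{-1/H})$. So, if the base points $r,s$ of all pairs are distinct and every $|\xi|\to\infty$, then
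$$\E e^{Z+i\Xi}\longrightarrow\E\Big[e^{Z+i\sum\langle y,B_s-B_r\rangle}\Big]\prod e^{-\frac12(|x|^{2H}+|x'|^{2H})},$$
where the sum and product run over the pairs. For almost every choice of base points, the constraint $(r_{e'},s_{e'})\in A$ is eventually satisfied, and the point eventually lies in no other $E_{\pi'}(M)$.

By bounded convergence, the overlaps are negligible, and the normalized contribution of $E_\pi(M)$ tends to
$$\Big(\frac1\kappa\int_{-M}^Me^{-|x|^{2H}/2}dx\Big)^n(2\pi)^{-nd/2}\int_{A^{n/2}}\int_{\{\text{all }|y|\le M\}}\E\Big[e^{Z+i\sum\langle y,B_s-B_r\rangle}\Big]dy\,drds .$$
As $M\to\infty$ this tends to $\E[e^Z\alpha(A)^{n/2}]$. The required absolute convergence follows from \eqref{abs} for $f_\e$. There are $\E\zeta^n$ pairings, so \eqref{mom} holds.
\end{proof}

\begin{lemma}\label{mixed}
If $q(1-H)>Hd/2$, then $V^{-1/2}\Pi_{\ge q}X_\e(D)\to\sqrt{\alpha_1}\,\zeta$ stably.
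\end{lemma}

\begin{proof}
Choose a $q$-admissible $\theta>Hd/2$. For small $h$ and all $\ell$ we have $\Psi(h/\ell)\le C\ell^{H\nu-1}\Psi(h)$. For dyadic $\delta$, Lemma \ref{strip} therefore gives
$$\|\Pi_{\ge q}X_\e(D\setminus A_\delta)\|_2\le C\Psi(h)\sum_{\ell\le\delta}\ell^{\theta-Hd/2}\le CV^{1/2}\delta^{\theta-Hd/2}.$$
For fixed $\delta$, \eqref{chaos} shows that $\sum_{j<q}\Pi_jX_\e(A_\delta)$ is bounded in $L^2$. Apply Lemma \ref{moments} and let $\delta\to0$.
\end{proof}

\medskip
If $H<\min\{\frac1d,H_*\}$, then $m(1-H)>Hd/2$. Theorem \ref{th2} is the case $q=m$ of Lemma \ref{mixed}. \qed

\subsection{Proof of Theorem \ref{th3}}

The hypothesis implies $d\ge2$, $Hd\ge1$, $HN\ge\frac32$ and $m(1-H)\ge\frac12$. Put $T=\log(1/h)$ and $a_\e=h^{3/2-HN}T^{J/2}$. We distinguish \textbf{Case A}, in which $H=H_*$ and $m\ge2$, from \textbf{Case B}, in which $m(1-H)>\frac12$ or $H=\frac12$.

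\begin{lemma}\label{var}
The ratio $\E Y_\e^2/a_\e^2$ converges to a limit in $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\lambda,\rho,\mu$ be the variances and the covariance of the increments of one coordinate of $B$ over two intervals. By \eqref{chaos}, the corresponding values of $g_\e$ have covariance
\begin{equation}\label{cov}
\big((\e+\lambda)(\e+\rho)\big)^{-N/2}\Phi(\gamma),\qquad\gamma=\frac{\mu}{\sqrt{(\e+\lambda)(\e+\rho)}},\qquad\Phi(\gamma)=\sum_{q=m,m+2,\dots}c_q\gamma^q,
\end{equation}
where $c_q=\sum_{|\bn|=q}\bn!\,b_\bn^2>0$. Fourier inversion and a rotation of variables give
$$\Phi(\gamma)+b_0^2=(2\pi)^{-2d}\int_{\R^{2d}}\prod_i\Big(\frac{x_i^2-y_i^2}2\Big)^{k_i}e^{-\frac{1-\gamma}2|x|^2-\frac{1+\gamma}2|y|^2}dxdy .$$
Hence $\Phi(\gamma)\sim C(1-\gamma)^{-\nu}$ as $\gamma\uparrow1$, and $|\Phi(\gamma)|\le C|\gamma|^m(1-|\gamma|)^{-\nu}$.

Rescaling the convex hull of the two intervals to $[0,1]$ yields
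\begin{equation}\label{polar}
\E Y_\e^2=h^{3-2HN}\int_0^{1/h}(1-hx)\mathcal R(x)\,dx,\qquad\mathcal R(x)=x^{2-2HN}\Lambda(1/x).
\end{equation}
Here $\Lambda(\eta)$ is twice the integral in $da\,db$ of \eqref{cov}, with $\e=\eta^{2H}$, over two families:
$$\big([0,1],[a,1-b]\big),\quad a,b>0,\ a+b<1;\qquad\qquad\big([0,1-b],[a,1]\big),\quad a,b\in(0,1).$$
Clearly $|\mathcal R(x)|\le Cx^2$ for $x\le1$. To study $\eta\to0$, write $U=U_{\eta^{2H}}$ and split $\Lambda=\Lambda_1+\Lambda_2+\Lambda_3$ as follows. All upper bounds below hold for the absolute value of the integrand.

\textbf{The term $\Lambda_1$} comes from $a+b<\frac14$. We have $\lambda+\rho-2\mu=a^{2H}+b^{2H}+O(ab)$ and $\lambda-\rho=O(a+b)$. Thus $1-\gamma\sim\frac12(2\e+a^{2H}+b^{2H})$ as $(\e,a,b)\to0$. It follows that $\Lambda_1=O(1)$ if $H\nu<1$, that $\Lambda_1\sim C\log(1/\eta)$ if $H\nu=1$, and that $\Lambda_1\sim C\eta^{2-2H\nu}$ if $H\nu>1$.

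When $a+b\ge\frac14$, a fixed proportion of the longer interval lies outside the other one. So $|\gamma|\le1-c$ by \eqref{lnd}. If $u,v$ are the two lengths, \eqref{cov} is then at most $C|\mu|^mw(u)w(v)$ in absolute value.

\textbf{The term $\Lambda_2$} comes from $u,v<\frac14$. Here $\mu=H(2H-1)uv(1+O(u+v))$. Hence $\Lambda_2=O(U^2)$, and $\Lambda_2=0$ if $H=\frac12$. If $H>\frac12$ and $U\to\infty$, the integral defining $U$ concentrates at $0$, where $\gamma\to0$. So in that case $\Lambda_2\sim CU^2$.

\textbf{The term $\Lambda_3$} is the rest, where the longer interval has length at least $\frac14$. Let $u$ be the length of the shorter one, and $y$ the distance from its left endpoint to the nearest endpoint of the longer one. Then $|\mu|\le Cu(1+(y+u)^{2H-1})$. For fixed $u$, the integral of $|\mu|^m$ is at most $C(u^m+u^{2Hm+1}\log\frac2u)$. Multiplying by $w(u)$ and integrating gives $\Lambda_3=O(U+\eta^{2-HN})$.

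Let $\mathcal R_i(x)=x^{2-2HN}\Lambda_i(1/x)$. As $x\to\infty$, the term $\mathcal R_1$ is $O(x^{2-2HN})$, or asymptotic to $Cx^{-Hd}\log x$, or asymptotic to $Cx^{-Hd}$, in the three cases above. Similarly, $x^{2-2HN}U^2$ is $O(x^{2-2HN})$, or asymptotic to $x^{-2m(1-H)}\log^2x$, or asymptotic to $Cx^{-2m(1-H)}$, according as $\chi<0$, $\chi=0$ or $\chi>0$.

In Case A we have $Hd>1$ and $\chi=HN-\frac32\ge0$, with equality only for $d=2$, $k=0$. The term $\mathcal R_2$ dominates, and
\begin{equation}\label{logs}
\mathcal R(x)\sim Cx^{-1}\log^{J-1}x .
\end{equation}

In Case B, $\mathcal R_2+\mathcal R_3$ is integrable at infinity if $HN>\frac32$. (For $H=\frac12$ and $m=1$, use $\mathcal R_2=0$ and $\mathcal R_3=O(x^{(1-N)/2})$.) If $HN=\frac32$, this sum is $O(1/x)$, with the single exception $d=2$, $|k|=1$, $H=\frac12$. In that case $\mu$ is the length of the overlap. In $\Lambda_3$, the first family has integrand $c_1u(1+\eta)^{-2}(\eta+u)^{-2}+O(1)$, and the second contributes $O(1)$. So $\Lambda_3\sim2c_1\log(1/\eta)$, which has the same order and sign as $\Lambda_1$. Thus \eqref{logs} also holds whenever $Hd=1$, since then $H\nu\ge1$, with equality exactly when $HN=\frac32$. By \eqref{polar}, the relation \eqref{logs} proves the lemma.

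It remains to treat Case B with $Hd>1$. If $HN>\frac32$, then $J=0$, $\mathcal R$ is integrable, and the limit is $\int_0^\infty\mathcal R$. If $HN=\frac32$, then $J=1$, $H\nu<1$ and $\chi<0$. By dominated convergence $\Lambda(\eta)\to\Lambda(0)$, and the limit is $\Lambda(0)$.

We must show that these two limits are positive. Each has the form $\int\Phi(\gamma)\,d\mathfrak m$, where $\mathfrak m$ is a positive measure, $\int|\gamma|^md\mathfrak m<\infty$, and $\mathfrak m(\gamma>\gamma_1)>0$ for every $\gamma_1<1$. The same calculation for $\Pi_qY_\e$ shows that the limit is at least $c_q\int\gamma^qd\mathfrak m$. By \eqref{lnd}, we have $x^2\lambda+2xy\mu+y^2\rho\ge c(x^2\lambda+y^2\rho)$ for $x,y\ge0$. Hence $\gamma\ge-\gamma_0$ for a constant $\gamma_0\in(0,1)$. For $\gamma_1\in(\gamma_0,1)$,
$$\int\gamma^qd\mathfrak m\ge\gamma_1^q\,\mathfrak m(\gamma>\gamma_1)-\gamma_0^{q-m}\int|\gamma|^md\mathfrak m,$$
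which is positive for large $q$.
\end{proof}

\medskip
We turn to asymptotic normality. Let $e_\ell=\ell^{3/2-HN}\Psi(h/\ell)$. For $\ell<h$ we have $e_\ell=h^{3/2-HN}(\ell/h)^{3/2}$. For $\ell\ge h$, the definition of $\Psi$ gives
\begin{equation}\label{el}
e_\ell\le Ch^{3/2-HN}\times\begin{cases}(h/\ell)^c,&Hd>1\text{ and }HN>\frac32,\\ T^{1/2},&Hd=1\text{ and }HN=\frac32,\\1,&\text{otherwise.}\end{cases}
\end{equation}

\textbf{Case A.} The exponent $\frac12$ is $(m+1)$-admissible. So Lemma \ref{strip} and \eqref{el} give $\|\Pi_{\ge m+1}Y_\e\|_2\le C\sum_\ell e_\ell=o(a_\e)$. Write $\Pi_mY_\e$ as a multiple Wiener integral with symmetric kernel $\phi$. By Lemma \ref{var} and the fourth moment theorem \cite{NP}, it suffices to prove that $\|\phi\otimes_i\phi\|=o(a_\e^2)$ for $1\le i<m$.

For $H>\frac12$ and intervals $I=[r,r+u]$, $I'=[r',r'+u']$,
\begin{equation}\label{mu}
0\le\mu=H(2H-1)\int_I\int_{I'}|x-y|^{2H-2}dxdy\le Cuu'|r-r'|^{2H-2}.
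\end{equation}
This is clear when $|r-r'|\ge2(u\vee u')$. Otherwise it follows from $\mu\le C(u\wedge u')(u\vee u')^{2H-1}$. Since $2-2H=1/m$, \eqref{lowest} and \eqref{mu} give
$$\|\phi\otimes_i\phi\|^2\le CU_\e^4\int_{[0,1]^4}\big(|r_1-r_2||r_3-r_4|\big)^{-\frac im}\big(|r_1-r_3||r_2-r_4|\big)^{-\frac{m-i}m}dr .$$
The integrals in $r_2$ and $r_3$ are each $O(\log\frac2{|r_1-r_4|})$, so the right side is $O(U_\e^4)$. As $a_\e^2\asymp U_\e^2T$, Case A is proved.

\textbf{Case B.} Now $\frac12$ is $m$-admissible. By \eqref{el},
$$\sum_\ell e_\ell\le Ca_\e T^{1/2},\qquad\qquad e_\ell\le Ca_\e T^{-1/2}\quad\text{for }\ell\ge h^{1/2}.$$
Choose powers of two $n\asymp T^{3/(1-H)}$ and $n'\asymp(nT)^{1/c_0}$, with $c_0$ from Lemma \ref{sum}. Put $\Delta=1/(nn')$. The set $D\cap\{s-r\ge\Delta\}$ consists of $O(\log T)$ strips. By Lemma \ref{strip}, it contributes $O(a_\e T^{-1/2}\log T)=o(a_\e)$ to $Y_\e$ in $L^2$.

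The rest of $Y_\e$ is the sum over $0\le i<nn'$ of
$$F_i=\Pi_{\ge m}X_\e\big(D\cap\{i\Delta\le r<(i+1)\Delta,\ s-r<\Delta\}\big),\qquad\|F_i\|_4\le M:=C\Delta^{1/2}a_\e T^{1/2}.$$
For $0\le l<n$, let
$$G_l=\sum_{i=ln'}^{(l+1)n'-2}F_i,\qquad G_l'=\E[G_l|\F_{l/n}].$$
The variable $G_l$ depends only on the increments in $[\frac ln,\frac{l+1}n]$. The omitted $F_i$ have total norm at most $nM=o(a_\e)$. By Lemma \ref{sum}(ii),
$$\|G_l\|_4\le Ca_\e(T/n)^{1/2},\qquad\sum_l\|G_l'\|_2\le Ca_\e(nT)^{1/2}(n')^{-c_0}=o(a_\e).$$
So $Y_\e/a_\e$ differs by $o(1)$ in $L^2$ from the sum of the martingale differences $d_l=(G_l-G_l')/a_\e$. In particular, $\sum_l\E d_l^2$ tends to the limit in Lemma \ref{var}. Also $\sum_l\E d_l^4\le CT^2/n\to0$.

Apply Lemma \ref{sum}(i) to $G_l^2-\E G_l^2$ on the time scale $1/n$. It gives
$$\Var\Big(a_\e^{-2}\sum_lG_l^2\Big)\le\frac{CT^2}{n^2}\sum_{l,l'}(1+|l-l'|)^{H-1}\le CT^2n^{H-1}\to0.$$
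Since $\sum_ld_l^2-a_\e^{-2}\sum_lG_l^2\to0$ in $L^1$, the sum $\sum_ld_l^2$ converges in probability to a positive constant. Moreover $\max_l|d_l|\to0$ in $L^2$. These are the hypotheses of the martingale central limit theorem \cite[Theorem 3.2]{HH}, and the proof is complete. \qed

\subsection{Proof of Theorem \ref{th4}}

In all cases of the theorem, $H>1-\frac1{2m}$ and $U_\e\to\infty$. By \eqref{mu}, the variables $\mathcal Z_1^u$ are bounded in $L^2$. By dominated convergence, as $u,v\to0$,
$$\E[\mathcal Z_1^u\mathcal Z_1^v]=c_m\int_0^{1-u}\!\!\int_0^{1-v}\Big(\frac\mu{uv}\Big)^mdr'dr\longrightarrow c_m\big(H(2H-1)\big)^m\int_{[0,1]^2}|r-r'|^{-2m(1-H)}drdr'\in(0,\infty).$$
Hence $\mathcal Z_1^u$ has a nonzero limit $\mathcal Z_1$ in $L^2$. The probability measures $U_\e^{-1}w(u)u^mdu$ on $(0,1)$ concentrate at $0$. So \eqref{lowest} gives
\begin{equation}\label{herm}
U_\e^{-1}\Pi_mY_\e\to\mathcal Z_1\quad\text{in }L^2 .
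\end{equation}

Suppose that $H\ge H_c$ and $H>H_*$. By \eqref{arith}, we can choose
$$m(1-H)<\theta<\theta'<\min\Big\{\frac12,\ (m+1)(1-H),\ \frac{Hd}2,\ HN-1\Big\}.$$
Then $\Psi(\eta)\le C\eta^{1-HN+\theta'}$ for $\eta\le1$, and Lemma \ref{strip} yields
$$\|\Pi_{\ge m+1}Y_\e\|_2\le C\sum_{\ell\ge h}h^{1-HN+\theta'}\ell^{\theta-\theta'}+C\sum_{\ell<h}h^{-HN}\ell^{1+\theta}\le Ch^{1-HN+\theta}.$$
This is $o(U_\e)$, because $U_\e\asymp h^{1-HN+m(1-H)}$. Together with \eqref{herm}, it proves the first case of (i).

Finally, let $d=1$, $k\ge1$ and $H=H_*$. Then $m(1-H)=H/2$ and $\chi=H\nu-1\ge0$. Lemma \ref{mixed} applies with $q=m+1$, and the estimate in its proof, with $\delta=1$, gives $\|\Pi_{\ge m+1}Y_\e\|_2\le CV_\e^{1/2}$.

If $k=1$, then $V_\e^{1/2}\asymp(\log1/\e)^{1/2}$ while $U_\e\asymp\log(1/\e)$. So \eqref{herm} completes the proof of (i).

If $k\ge2$, then $U_\e$ and $V_\e^{1/2}$ are both asymptotic to positive multiples of $h^{1-H\nu}$, so $\beta$ exists. Adding the convergence in \eqref{herm} to the stable convergence in Lemma \ref{mixed} proves (ii). \qed

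\end{document}
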